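\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conn}{\leftrightarrow}

\title{Small ball events for integer-valued random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

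\begin{document}
\maketitle

\begin{abstract}
We study the solid-on-solid and discrete Gaussian models on $\Z^2$ with all heights restricted to $\{-r,-r+1,\dots,r\}$. At every temperature at which the unrestricted surface is delocalized, including the roughening temperature, we prove that the correlation length is $e^{\Theta(r)}$, the height variance is $\Theta(r)$, and the restriction costs $e^{-\Theta(r)}$ per site. This extends to integer heights the law of Bricmont, El Mellouki and Fr\"ohlich for the Gaussian free field between two walls.

The estimates on the correlation length and the variance also hold when the number of levels is even, so that there is no middle level. In the localized phase, by contrast, a wide slab with an even number of levels has more than one Gibbs measure. Hence the Ising-type critical points of these slabs converge to the roughening point. The main step is a stochastic domination of the hard walls by a mass term of size $e^{-O(r)}$.
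\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A rough surface held between a floor and a ceiling loses its long-range correlations. The length scale on which this happens is known for the real-valued Gaussian free field \cite{BEF} and for branching random walk \cite{Win}. Here we find it for integer-valued surfaces, the standard models of an interface in a crystal. We state the results first and discuss earlier work afterwards.

\subsection{Basic setup and main results}

Fix an even function $V:\Z\to\R$ with $V(0)=0<V(1)$, and assume that
\begin{itemize}
\item[(A1)] $V''(k)=V(k+1)-2V(k)+V(k-1)$ is nonnegative and nonincreasing in $k\geq0$;
\item[(A2)] $\widehat w(\vartheta)=\sum_{k\in\Z}e^{-V(k)+ik\vartheta}$ is positive for all real $\vartheta$.
\end{itemize}
Both hold for $V(k)=\beta|k|^p$ with $\beta>0$ and $1\leq p\leq2$; (A2) follows from Poisson summation and the positivity of symmetric stable densities. The case $p=1$ is the \emph{solid-on-solid} (SOS) model and $p=2$ is the \emph{discrete Gaussian} model.

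Let $r\in\frac12\N=\{\frac12,1,\frac32,\dots\}$ and $S_r=\{-r,-r+1,\dots,r\}$. For finite $\Lambda\subset\Z^2$ and $\eta:\Z^2\to r+\Z$, let $\mu^\eta_{\Lambda,r}$ be the probability measure on functions $h$ which take values in $S_r$ on $\Lambda$ and equal $\eta$ elsewhere, with weight
\[
\exp\Big(-\sum_{xy}V(h_x-h_y)\Big).
\]
The sum runs over nearest-neighbour edges meeting $\Lambda$. We call this the \emph{slab of radius $r$}. Let $P_\Lambda$ be the corresponding measure with unrestricted integer heights and $\eta=0$. For integer $r$, the measure $\mu^0_{\Lambda,r}$ is $P_\Lambda$ conditioned on the small ball event $\{\|h\|_\infty\leq r\}$.

We use the same symbol for a measure and its expectation. We write $\|x\|$ for the supremum norm on $\Z^2$ and $\Lambda_n=\{\|x\|\leq n\}$. The potential $V$ is \emph{localized} if $\sup_\Lambda P_\Lambda[h_0^2]<\infty$, and \emph{delocalized} otherwise. When the slab has a unique Gibbs measure $\mu_r$, its \emph{correlation length} is defined by
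\[
\frac1{\xi(r)}=-\lim_{n\to\infty}\frac1n\log\mu_r[h_0h_{(n,0)}].
\]

\begin{theorem}\label{thm:main}
Suppose that $V$ is delocalized. There are $C,c>0$ depending only on $V$ such that the following hold for all $r\in\frac12\N$.
\begin{enumerate}
\item The slab of radius $r$ has a unique Gibbs measure $\mu_r$. For all $N$, all $\eta:\Z^2\to S_r$ and all $x,y$,
\begin{align}
\big|\mu^\eta_{\Lambda_N,r}[h_0]\big|&\leq2r\exp(-e^{-Cr}N),\label{eq:mix}\\
0\leq\mu_r[h_xh_y]&\leq r^2\exp(-e^{-Cr}\|x-y\|).\label{eq:cov}
\end{align}
For integer $r$, \eqref{eq:cov} also holds under $\mu^0_{\Lambda,r}$ for every finite $\Lambda$.
\item If $r\geq C$, then
\[
e^{cr}\leq\xi(r)\leq e^{Cr}\qquad\text{and}\qquad cr\leq\mu_r[h_0^2]\leq Cr.
\]
\item If $r\geq C$ is an integer and $N\geq e^{Cr}$, then
\[
\exp(-e^{-cr}N^2)\leq P_{\Lambda_N}[\|h\|_\infty\leq r]\leq\exp(-e^{-Cr}N^2).
\]
\end{enumerate}
\end{theorem}

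When $r$ is not an integer, the two central levels $\pm\frac12$ compete, and the surface might break the symmetry $h\mapsto-h$ by choosing one of them. For $r=\frac12$ the slab is the Ising model. Theorem \ref{thm:main} says that the symmetry is never broken in the delocalized phase. Our second result is the converse.

\begin{theorem}\label{thm:loc}
Suppose that $V$ is localized. For all sufficiently large $r\in\frac12+\N$, the slab of radius $r$ has more than one Gibbs measure.
\end{theorem}

For $V(k)=\beta|k|^p$, let $\beta_R$ be the infimum of the localized values of $\beta$. This is the \emph{roughening point}. For $p=1,2$ it is positive by the theorem of Fr\"ohlich and Spencer \cite{FS}, and $\beta_R$ itself is delocalized \cite{Lam}. Let $\beta_c(r)$ be the infimum of the $\beta$ at which the slab has several Gibbs measures. The two theorems immediately give the following.

\begin{corollary}\label{cor:limit}
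We have $\beta_c(r)\geq\beta_R$ for all $r$, and $\beta_c(r)\to\beta_R$ as $r\to\infty$ through $\frac12+\N$.
\end{corollary}

\begin{remark}
The constants in our upper and lower bounds do not match. We do not prove that $r^{-1}\log\xi(r)$ converges.
\end{remark}

\subsection{Confined surfaces and the roughening transition}

For the real-valued Gaussian free field on $\Z^2$ between walls at $\pm r$, McBryan and Spencer \cite{MS} bounded the correlation length by $e^{O(r^2)}$. Bricmont, El Mellouki and Fr\"ohlich \cite{BEF} improved this to the correct order $e^{O(r)}$; see the survey \cite{Vel}. Winstein \cite{Win} recently proved the hierarchical counterpart, a correlation length of $O(r)$ generations for branching random walk in a small ball. That article was the starting point for this one.

These proofs use Gaussian structure or log-concavity in a real variable. Both are lost for integer heights, and the answer then depends on the temperature. The closest earlier result is due to Mihailescu and Peled \cite{MP}. They prove uniqueness and exponential decay on $\Z^2$ for every even convex $V$ and every integer $r$, and they also treat higher dimensions. So for integer $r$, uniqueness and the finiteness of $\xi(r)$ in Theorem \ref{thm:main} are theirs. To our knowledge, the dependence on $r$ and the results for an even number of levels are new. For localized $V$ and integer $r$, their uniqueness theorem and Theorem \ref{thm:lammers} below, combined with monotonicity, show that $\xi(r)$ stays bounded. Thus the law $\xi(r)=e^{\Theta(r)}$ holds exactly in the delocalized phase.

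Corollary \ref{cor:limit} is the two-wall form of a prediction from the theory of adsorbed films: the critical points of high layering transitions should approach the roughening point \cite{dOG,Huse,NSS}. The inequality $\beta_R\leq\beta_c(\frac12)$ is the height function version of van Beijeren's bound \cite{vB}.

\subsection{Correlation decay for other confining potentials}

The proof also covers soft potentials, such as the power and sinh--Gordon potentials considered in \cite{Win}.

\begin{theorem}\label{thm:soft}
Suppose that $V$ is delocalized. Let $\lambda\in(0,\frac12]$ and $R\in\frac12\N$ with $R\geq\frac32$. Let $W$ satisfy $W(a+1)-W(a)\geq\lambda$ for all $a\geq0$ in $R+\Z$. Then the slab of radius $R$ with the additional weight $\prod_xe^{-W(|h_x|)}$ has a unique Gibbs measure. Its correlation length is at most $\lambda^{-C}$, where $C$ depends only on $V$.
\end{theorem}

The bound does not involve $R$, which is only a cutoff.

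\subsection{Percolation methods for height functions}

We use the following ideas from earlier work. Reflection of level clusters goes back to cluster algorithms; see \cite{She,CAP}. Our version of it and our boundary conditions follow \cite{LO,Lam}. The FKG inequality for $|h|$ is due to Lammers and Ott \cite{LO}. Lemma \ref{lem:gauss} is a complex translation in the style of \cite{MS}, and its variance form is in \cite{vEL}. Lemma \ref{lem:osss} is a variant of the OSSS inequality \cite{OSSS}, proved by the method of Duminil-Copin, Raoufi and Tassion \cite{DRT}; related extensions are in \cite{GKP,PV}. We prove the versions that we need.

Apart from classical correlation inequalities and the chessboard estimate, the only result used without proof is the dichotomy of Lammers, stated as Theorem \ref{thm:lammers}. No scaling limit is needed.

\section{Outline of the proof}

This section sets up a percolation representation and states the main propositions. They are proved in Sections \ref{sec:mono}--\ref{sec:massive}, and Section \ref{sec:walls} deduces the theorems above.

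\subsubsection*{Notational conventions}

Heights lie in $\bS=\Z$ or $\bS=\Z+\frac12$, and $m\in\{0,\frac12\}$ is the smallest absolute value in $\bS$. We set $\partial\Lambda_n=\{\|x\|=n\}$ and let $H_n$ be the average of $h$ over $\partial\Lambda_n$. Constants $C,c>0$ depend only on $V$ and may change from line to line. Stochastic domination is written $\preceq$.

By (A1), $V(1)|k|\leq V(k)\leq V(1)k^2$. Since $V$ is convex, the law of $h$ satisfies the FKG inequality and increases with the boundary values, whatever the single-site weights \cite{GHM}. We call this \emph{height monotonicity}.

\subsection{Level clusters}

We need a class of boundary conditions which is stable under exploration. For finite $D\subset\Z^2$, an \emph{inner edge} has both endpoints in $D$ and a \emph{boundary edge} has exactly one.

\begin{definition}
A \emph{system} consists of a finite set $D$, a \emph{boundary level} $t\in\frac12\Z$ with $t\geq0$, numbers $\tau_e\geq0$ in $t+\bS$ for the boundary edges, and nonincreasing weights $u_x\geq0$ with $u_x(m)>0$ for $x\in D$. For $h\in\bS^D$, set $d_e=|h_x-h_y|$ for an inner edge $e=xy$, and $d_e=|h_x-t|+\tau_e$ for a boundary edge at $x\in D$. The system is the law of $(h,(T_e))$ with density proportional to
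\[
\prod_{x\in D}u_x(|h_x|)\prod_ee^{-T_e}\one\{T_e\geq V(d_e)\}.
\]
\end{definition}

Integrating out $T_e$ gives the factor $e^{-V(d_e)}$. So $\tau=0$ is the usual constant boundary condition $t$.

For $s\in\frac12\Z$, set $d_e^s=|h_x-s|+|h_y-s|$ for inner edges and $d_e^s=|h_x-s|+|s-t|+\tau_e$ for boundary edges. Then $d_e^s\geq d_e$. Call $e$ \emph{$s$-open} if $T_e<V(d_e^s)$. This is only possible if $h_x$ and $h_y$, or $h_x$ and $t$, lie strictly on the same side of $s$. The \emph{$s$-clusters} are the components of $D$ under $s$-open inner edges. An $s$-cluster is \emph{upper} if $h>s$ on it, and \emph{attached} if it has an $s$-open boundary edge. An $s$-open edge of an upper cluster is also $s'$-open for all $s'\leq s$.

\begin{lemma}\label{lem:basic}
In any system the following hold.
\begin{enumerate}
\item[(a)] Replacing $h$ by $2s-h$ on a union of unattached $s$-clusters, and keeping $T$, preserves the set of $s$-open edges. It changes the density only through the weights $u_x$.
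\item[(b)] Suppose that some $s$-clusters are explored and their heights revealed. In the conditional law of the rest, an edge leading to a revealed vertex $y$ of these clusters acts as a boundary edge at level $s$ with $\tau_e=|h_y-s|$. A boundary edge found to be $s$-closed acts as a boundary edge at level $s$, with $\tau_e$ increased by $|s-t|$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
The reflection preserves every $d_e^s$, and it preserves $d_e$ on open edges. A closed edge has $T_e\geq V(d_e^s)\geq V(d_e)$ both before and after it. This gives (a). For (b), integrating $e^{-T_e}$ over $T_e\geq V(d_e^s)$ gives $e^{-V(d^s_e)}$.
\end{proof}

\subsection{Monotonicity in absolute value}

Let $a=|h|$ and let $\omega$ be the set of $0$-open edges. Connections in $\omega$ are written $\conn$, and $x\conn\partial$ means that the $0$-cluster of $x$ is attached. We will see that, given $(a,\omega)$, attached clusters are positive and the others have independent fair signs. Hence
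\begin{equation}\label{eq:ES}
\E[h_x]=\E[a_x;\,x\conn\partial],\qquad
\E[h_xh_y]=\E[a_xa_y;\,x\conn y\text{ or }x,y\conn\partial].
\end{equation}
From now on $\preceq$ refers to $(a,\omega)$. A set of vertices and edges is \emph{saturated} if it contains, with each edge, its endpoints in $D$.

\begin{proposition}\label{prop:mono}
In any system the following hold.
\begin{enumerate}
\item[(a)] The conditional law of $(a,\omega)$ given its restriction to a saturated set is stochastically increasing in that restriction.
\item[(b)] The pair $(a,\omega)$ is positively associated. In particular, multiplying the density by a nonincreasing function of $a$ lowers $(a,\omega)$.
\end{enumerate}
\end{proposition}

\subsection{The surface without walls}

A \emph{free system} $P_{D,\tau}$ is a system with $\bS=\Z$, $t=0$ and $u_x\equiv1$. Thus $P_{D,0}=P_D$. Setting heights to zero and increasing $\tau_e$ both multiply the law of $h$ by a nonincreasing function of $a$. So, extending $h$ by zero,
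\begin{equation}\label{eq:domain}
P_{D',\tau'}\preceq P_{D,\tau}\quad\text{if $D'\subset D$ and $\tau'\geq\tau$ on common boundary edges.}
\end{equation}
By \eqref{eq:ES} the two-point functions are ordered in the same way. The next statement combines \eqref{eq:domain} with the sharpness theorem and the effective temperature gap of \cite{Lam}.

\begin{theorem}[Lammers]\label{thm:lammers}
If $V$ is delocalized, then $P_{\Lambda_N}[H_n^2]\geq c\log\frac{N+1}{n+1}$ whenever $N+1\geq\max\{8000,8(n+1)\}$. If $V$ is localized, then $P_{D,\tau}[x\conn y]\leq Ce^{-c\|x-y\|}$ in every free system.
\end{theorem}

We turn the variance bound into the statement that the surface can change its level by one within a bounded range of scales.

\begin{proposition}\label{prop:step}
If $V$ is delocalized, there is an integer $K\geq2$ such that the following holds for all $n\geq1$. In any free system with $D\supset\Lambda_{Kn}$, the attached $1$-clusters avoid $\Lambda_n$ with probability at least $\frac12$.
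\end{proposition}

\subsection{From walls to a mass term}

For $R\in\bS$ with $R\geq\frac32$, let $\nu_N^\lambda$ be the system on $\Lambda_N$ with $t=R$, $\tau=0$ and $u_x(a)=e^{-\lambda a}\one\{a\leq R\}$. We call it the \emph{massive model}.

\begin{proposition}\label{prop:dom}
Let $0<r<R$ lie in $\bS$, and suppose that $\mu^{-m}_{\Lambda_L,R}[h_0>r]\geq q>0$ for some $L$. Then for all $N$,
\[
\mu^R_{\Lambda_N,r}\preceq\nu_N^\lambda\qquad\text{with}\qquad\lambda=\frac{q}{4R|\Lambda_L|}.
\]
\end{proposition}

For the discrete Gaussian model, the choice $L=0$ gives only $\lambda=e^{-O(r^2)}$. By Proposition \ref{prop:step} the surface can instead climb to height $r$ over $O(r)$ scales, at a constant cost per scale. This gives $\lambda=e^{-O(r)}$.

\subsection{Decay in the massive model}

It remains to bound the correlation length of the massive model by a power of $1/\lambda$. This is the general form of our upper bound.

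\begin{theorem}\label{thm:general}
If $V$ is delocalized, there is $C>0$ such that for all $\lambda\in(0,\frac12]$, all $R\geq\frac32$ in $\frac12\N$ and all $N\geq2n+(R/\lambda)^C$,
\[
\nu_N^\lambda[0\conn\partial\Lambda_n]\leq\exp(-\lambda^Cn).
\]
\end{theorem}

The proof has three steps. Reflection shows that upper $\frac12$-clusters are small. Proposition \ref{prop:step} then gives a fixed chance of cutting a $0$-cluster at each scale, hence polynomial decay with an exponent independent of $\lambda$ and $R$. Finally, a differential inequality in $\lambda$ improves this to exponential decay.

\section{Stochastic domination}\label{sec:mono}

\subsection{Monotonicity}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
By truncation we may assume that the heights are bounded. Write $h_x=\sigma_xa_x$, with an auxiliary fair sign $\sigma_x$ when $a_x=0$. An inner edge has weight $\exp(-Q(a_x,a_y)+J(a_x,a_y)\sigma_x\sigma_y)$, where
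\[
Q(a,b)=\tfrac12\big(V(a+b)+V(a-b)\big),\qquad J(a,b)=\tfrac12\big(V(a+b)-V(a-b)\big).
\]
A boundary edge contributes a function of $a_x$ times $\exp(J_e(a_x)\sigma_x)$, where
\[
J_e(a)=\tfrac12\big(V(a+t+\tau_e)-V(|a-t|+\tau_e)\big).
\]
So, given $a$, the signs form a ferromagnetic Ising model with plus boundary condition. An edge with equal signs is $0$-open with probability $1-e^{-2J}$, and other edges are closed. Thus $\omega$ is the associated random-cluster model \cite{Gri}, which proves \eqref{eq:ES}.

By convexity of $V$, all couplings are nonnegative and nondecreasing in $a$. The mixed second differences of $J$ and $-Q$ at $(a,b)$ are
\[
\tfrac12\big(V''(a-b)+V''(a+b+1)\big)\quad\text{and}\quad\tfrac12\big(V''(a-b)-V''(a+b+1)\big).
\]
Both are nonnegative by (A1), so $J$ and $-Q$ are supermodular.

Condition on a saturated set with edge set $F$. The weights of the edges in $F$ involve only conditioned values of $a$. Hence the remaining values have weight
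\[
Z(a,\omega_F)\prod_{xy\notin F}e^{-Q(a_x,a_y)}
\]
times single-site factors, the product being over inner edges. Here $Z$ is the Ising partition function on the edges outside $F$, with signs forced to agree across the open edges of $F$.

By the Griffiths inequalities, all first and second derivatives of $\log Z$ in the couplings are nonnegative. Composing such a function with nondecreasing supermodular functions gives a supermodular function. So $\log Z$ is supermodular in $a$. Opening an edge of $F$ multiplies $Z$ by the probability that its two signs agree, and this is nondecreasing in $a$, again by Griffiths. Holley's criterion now shows that the conditional law of $a$ increases with the conditioned data. Given $a$, the rest of $\omega$ is a random-cluster model which increases with $a$ and $\omega_F$. This proves (a).

With no conditioning, the same computation gives the FKG lattice condition for $a$. Given $a$, the law of $\omega$ is positively associated and increasing in $a$. This proves (b).
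\end{proof}

We record one consequence. Let $x+\Lambda_M\subset\Lambda_N$. Condition $\nu^\lambda_N$ on $a=R$ outside the smaller box, and on all edges not meeting it being open. This conditioning is maximal, and it produces the boundary condition $R$. Therefore
\begin{equation}\label{eq:boxes}
\nu_N^\lambda\text{ restricted to }x+\Lambda_M\text{ is dominated by the translate of }\nu^\lambda_M.
\end{equation}

\subsection{Replacing the walls}

We first weaken the walls on a sparse set of sites, and then average over that set.

\begin{proof}[Proof of Proposition \ref{prop:dom}]
Let $\nu=\nu_N^0$, so that $\mu^R_{\Lambda_N,r}$ is $\nu$ conditioned on $a\leq r$. Write $\nu\cdot f$ for the probability measure with density proportional to $f$ with respect to $\nu$. Call $Y\subset\Lambda_N$ \emph{sparse} if its points are at distance greater than $L$ from one another. We claim that for sparse $Y$,
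\begin{equation}\label{eq:sparse}
\mu^R_{\Lambda_N,r}\preceq\nu\cdot\prod_{y\in Y}\one\{a_y\leq r\}\preceq\nu\cdot\prod_{y\in Y}(1-qa_y/R).
\end{equation}

The first inequality is Proposition \ref{prop:mono}(b). For the second, we replace the factors one at a time. Fix $y\in Y$ and let $\nu'$ be the system carrying the current factors at the other points of $Y$. Then $\nu'[a_y>r]\geq q$. Indeed, conditioning on $a=m$ on $\Lambda_N\setminus(y+\Lambda_L)$ can only lower this probability. After we also condition on the signs there, all heights outside $y+\Lambda_L$ are at least $-m$, and any site of this box outside $\Lambda_N$ has the maximal height $R$. Height monotonicity then gives the lower bound $\mu^{-m}_{\Lambda_L,R}[h_0>r]$.

It follows that for $k\leq r$,
\[
\nu'[a_y\leq k\mid a_y\leq r]\geq\frac{\nu'[a_y\leq k]}{1-q}\geq\big(\nu'\cdot(1-qa_y/R)\big)[a_y\leq k].
\]
So the two laws of $a_y$ are ordered. Given $a_y$ the two measures coincide, and they increase with $a_y$ by Proposition \ref{prop:mono}(a). This proves \eqref{eq:sparse}.

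Now set $z=1/(2|\Lambda_L|)$ and
\[
\Xi(a)=\sum_{Y\text{ sparse}}\ \prod_{y\in Y}z(1-qa_y/R).
\]
The measure $\nu\cdot\Xi$ is a mixture of the right-hand sides of \eqref{eq:sparse}, so it dominates $\mu^R_{\Lambda_N,r}$. For fixed $a\in[0,R]^{\Lambda_N}$, view $\Xi(a)$ as the partition function of a random sparse set. Each site belongs to this set with probability at most $z$, so the set avoids $y+\Lambda_L$ with probability $p_y\geq\frac12$. Hence
\[
\frac{\partial}{\partial a_y}\log\Xi=-\frac{zq}{R}\,p_y\leq-\lambda.
\]
Thus $f=\Xi\,e^{\lambda\sum_xa_x}$ is nonincreasing, and $\nu\cdot\Xi=\nu^\lambda_N\cdot f\preceq\nu_N^\lambda$.
\end{proof}

\section{Estimates without walls}

\subsection{A Gaussian upper bound}

Let $G_D$ be the inverse of the Dirichlet graph Laplacian on $D$, and let $\cE(g)=\sum_e(\nabla_eg)^2$. Recall that $\langle f,G_Df\rangle$ is the supremum of $\langle f,g\rangle^2/\cE(g)$ over nonzero $g$ vanishing off $D$.

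\begin{lemma}\label{lem:gauss}
There is $\gamma_0>0$ such that $P_D[e^{\langle f,h\rangle}]\leq\exp(C\langle f,G_Df\rangle)$ for all finite $D$ and all $f:D\to\R$ with $\|f\|_1\leq\gamma_0$. Consequently $P_D[\langle f,h\rangle^2]\leq C\langle f,G_Df\rangle$ for all $f$, and for $N\geq2$ and $0<\gamma\leq\gamma_0$,
\begin{equation}\label{eq:tail}
P_{\Lambda_N}[|h_x|\geq k]\leq2\exp(C\gamma^2\log N-\gamma k).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
Orient the edges meeting $D$ and let $j=\nabla G_Df$. Then $\langle f,h\rangle=\sum_ej_e\nabla_eh$ and $\sum_ej_e^2=\langle f,G_Df\rangle$. A unit current is at most $1$ on every edge, so $|j_e|\leq\|f\|_1$.

The possible gradients $\nabla h$ form a subgroup of the integer edge functions. Its indicator is the integral of $e^{i\langle\vartheta,\cdot\rangle}$ against Haar measure on its annihilator. Therefore
\[
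P_D[e^{\langle f,h\rangle}]=\frac{\int\prod_e\widehat w(\vartheta_e-ij_e)\,d\vartheta}{\int\prod_e\widehat w(\vartheta_e)\,d\vartheta}.
\]
By (A2), $\log\widehat w$ is periodic and analytic in a strip around $\R$, and real on $\R$. Hence $|\widehat w(\vartheta-ij)|\leq\widehat w(\vartheta)e^{Cj^2}$ for small real $j$, which proves the first bound. The second follows by letting $f\to0$ along a ray. The third follows from Markov's inequality and $G_{\Lambda_N}(x,x)\leq C\log N$.
\end{proof}

\subsection{Changing the level by one}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Take $K\geq8000$ and let $v=P_{D,\tau}[H_n^2]$. By \eqref{eq:domain} and Theorem \ref{thm:lammers},
\[
v\geq P_{\Lambda_{Kn-1}}[H_n^2]\geq c\log(K/2).
\]
Reveal the union $A$ of the attached $1$-clusters, together with its heights. On $A$ we have $h\leq0$. By Lemma \ref{lem:basic}(b), the function $h-1$ on $D'=D\setminus A$ is a free system $P_{D',\tau'}$, with $\tau'\geq\tau$ on common boundary edges. Set
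\[
X=\frac1{8n}\sum_{x\in\partial\Lambda_n\cap D'}(h_x-1).
\]
Then $H_n\leq1+X$. The variable $X$ is conditionally symmetric, and its conditional variance is at most $v$ by \eqref{eq:domain}.

We claim that this conditional variance is at most $C$ if $A$ meets $\Lambda_n$. In that case $A$ meets every ring $\partial\Lambda_k$ with $n\leq k\leq2n$. Let $g$ vanish off $D'$. One of these rings carries energy at most $\cE(g)/n$. It has at most $16n$ edges and contains a zero of $g$, so $|g|\leq4\sqrt{\cE(g)}$ on it. The $8n$ points of $\partial\Lambda_n$ are joined to this ring by edge-disjoint straight paths of length at most $n$. By Cauchy--Schwarz, the average of $|g|$ over $\partial\Lambda_n$ is at most $5\sqrt{\cE(g)}$. The claim now follows from Lemma \ref{lem:gauss} and $P_{D',\tau'}\preceq P_{D'}$.

Let $p$ be the probability that $A$ avoids $\Lambda_n$. We have shown that $\E[X^2]\leq C+pv$. Since $H_n$ and $X$ are symmetric, comparing the $L^2$ norms of their positive parts gives
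\[
\sqrt{v/2}\leq1+\sqrt{(C+pv)/2}.
\]
This forces $p\geq\frac12$ once $K$, and hence $v$, is large.
\end{proof}

Apply the proposition $b$ times, starting in $\Lambda_{K^b}$. With probability at least $2^{-b}$, the origin ends up in a domain where $h-b$ is a free system. By symmetry of that system,
\begin{equation}\label{eq:climb}
P_{\Lambda_{K^b}}[h_0\geq b]\geq2^{-b-1}.
\end{equation}

\section{The massive model}\label{sec:massive}

In this section we prove Theorem \ref{thm:general}. Fix $\eps\in(0,\frac13]$ and let $\lambda$ range over $[\eps,1]$. Since $\eps\leq\frac13$, constants can be absorbed into powers of $\eps$.

\subsection{Clusters above the middle are small}

Let $\cC$ be the union of the attached $\frac12$-clusters. All of them are upper clusters.

\begin{lemma}\label{lem:screen}
There is an integer $N_0$ with $8\leq N_0\leq(R/\eps)^C$ such that the following hold under $\nu=\nu^\lambda_N$, for all $N\geq N_0$ and $\lambda\in[\eps,1]$.
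\begin{enumerate}
\item[(a)] A given vertex lies in an unattached upper $\frac12$-cluster of size at least $k$ with probability at most $e^{-\eps k}$.
\item[(b)] $\nu[\cC\cap\Lambda_{N/2}\neq\varnothing]\leq2/N$.
\item[(c)] $\nu[a_x=m]\geq\eps/5$ for all $x\in\Lambda_{N/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:screen}]
For a vertex set $S$ and an edge set $F$, let $\cC_{S,F}$ be the union of the $\frac12$-clusters of $S$ after the edges of $F$ are deleted. Let $E(S,F,k)$ be the event that $h>\frac12$ on $S$, that $|\cC_{S,F}|\geq k$, and that $\cC_{S,F}$ has no $\frac12$-open boundary edge outside $F$. With $B=V(2R+1)\leq CR^2$, we claim that
\begin{equation}\label{eq:reflect}
\nu[E(S,F,k)]\leq e^{B|F|-\eps k}.
\end{equation}
The event does not depend on $(T_e)_{e\in F}$. Given all other variables, the edges of $F$ are all $\frac12$-closed with probability at least $e^{-B|F|}$. When they are closed, apply $h\mapsto1-h$ on the clusters of $S$. By Lemma \ref{lem:basic}(a) this map is injective. It lowers $|h_x|$ by exactly $1$ at each reflected vertex, so it multiplies the density by at least $e^{\eps k}$. This proves \eqref{eq:reflect}, of which (a) is a special case.

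For (b), first take for $F$ all the boundary edges, of which there are at most $12N$. Sum \eqref{eq:reflect} over the possible sets $S=\cC\cap\partial\Lambda_N$. With $M=(12B+7)/\eps$ this gives
\[
\nu[|\cC|\geq MN]\leq2^{8N}e^{12BN-\eps MN}\leq e^{-N}.
\]
Next suppose that $|\cC|<MN$ and that $\cC$ meets $\Lambda_{N/2}$. For some integer $j\in[3N/4,N]$, the set $S=\cC\cap\partial\Lambda_j$ has at most $4M$ points. Let $F$ consist of the at most $8M$ edges which leave $\Lambda_j$ from $S$. Then $\cC_{S,F}$ lies in $\Lambda_j$ and reaches $\Lambda_{N/2}$, so $E(S,F,N/4)$ occurs. A union bound over $j$ and $S$ bounds the probability of this by
\[
N(8N+1)^{4M}e^{8BM-\eps N/4}.
\]
This is at most $1/N$ for all $N$ beyond a fixed power of $R/\eps$, proving (b).

For (c), suppose that $h_x=k>m$ and $x\notin\cC$. Let $s=(k+m)/2\geq\frac12$. The $s$-cluster of $x$ is unattached. Reflecting it sends $h_x$ to $m$ and increases no absolute value. So
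\[
\nu[h_x=k,\ x\notin\cC]\leq e^{-\eps(k-m)}\nu[a_x=m].
\]
Sum over $k$ and use (b), together with $\nu[a_x>m]\leq2\nu[h_x>m]$. This gives $1\leq(1+2/\eps)\nu[a_x=m]+4/N$, which implies (c).
\end{proof}

For the rest of the section, set
\[
\theta_n(\lambda)=\nu^\lambda_{2n+N_0}[0\conn\partial\Lambda_n],\qquad\Sigma_n(\lambda)=\sum_{k=0}^{n-1}\theta_k(\lambda),
\]
with $\theta_0=1$. Both are nonincreasing in $\lambda$.

\subsection{Polynomial decay}

\begin{lemma}\label{lem:poly}
If $V$ is delocalized, then $\theta_n(\eps)\leq n^{-c}$ for all $n\geq\eps^{-C}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
Let $t=1-m$ be the smallest positive height. Let $k$ range over the powers of $4K$ in $[\sqrt n,n-1]$, and write $k'=k/(4K)$. Define two events:
\begin{itemize}
\item $E_k$: a $0$-open path with positive heights joins $\partial\Lambda_{k'+1}$ to $\partial\Lambda_{k+1}$;
\item $F_k$: no upper $t$-cluster joins $\Lambda_{k/2}$ to $\partial\Lambda_{k+1}$.
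\end{itemize}
Both are determined by the vertices and edges not meeting $\Lambda_{k'}$. We claim that $E_k\cap F_k$ has probability at most $\frac12$, conditionally on the vertices and edges not meeting $\Lambda_k$.

Explore inwards the upper $t$-clusters of the vertices outside $\Lambda_k$, and let $D$ be the rest of $\Lambda_k$. This determines $F_k$. On $F_k$ we have $D\supset\Lambda_{k/2}\supset\Lambda_{K(k'+1)}$. The event $E_k$ then requires a positive $0$-open path from $\Lambda_{k'+1}$ which ends with a boundary edge of $D$. Call this event $E$.

Consider a boundary edge of $D$ with outer endpoint $y$. If $h_y>t$, it acts as a boundary edge at level $t$ with $\tau_e=h_y-t$, by Lemma \ref{lem:basic}(b), and $d_e^0$ is the same in both descriptions. Otherwise it is an ordinary edge to the boundary value $h_y\leq t$. The conditional probability of $E$ given the heights is increasing in the heights on $D$ and in these ordinary boundary values. By height monotonicity we may raise the latter to $t$.

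We now have a system with boundary level $t$, in which $E=\{\Lambda_{k'+1}\conn\partial\}$. By Proposition \ref{prop:mono}(b), replacing all $u_x$ by $1$ only increases the probability of $E$. After that replacement $t-h$ is a free system. Since $t-1\leq0$, the path in $E$ is $(t-1)$-open for $h$, that is, $1$-open for $t-h$. Proposition \ref{prop:step} now proves the claim.

There are at least $c\log n$ values of $k$. A positive $0$-open path from $0$ to $\partial\Lambda_n$ forces every $E_k$, and it exists with probability at least $\theta_n/2$. By Lemma \ref{lem:screen}(a) and (b), some $F_k$ fails with probability at most $1/n+|\Lambda_n|e^{-\eps\sqrt n/2}$. Applying the claim at each scale gives
\[
\theta_n(\eps)\leq2\Big(2^{-c\log n}+1/n+|\Lambda_n|e^{-\eps\sqrt n/2}\Big),
\]
which proves the lemma.
\end{proof}

\subsection{A decision tree inequality}

For a vertex $x$ let $Z_x=\{a_x=m\}$. For an edge $e$, let $Z_e$ be the event that $\omega_e=0$ and $a=m$ at its endpoints in $D$.

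\begin{lemma}\label{lem:osss}
Let $\nu$ be a system with bounded heights and let $A$ be an increasing event for $(a,\omega)$. Suppose that an algorithm determines $A$ by querying coordinates one at a time, and queries an edge only after its endpoints in $D$. If it queries the coordinate $i$ with probability $\delta_i$, then
\[
\nu[A](1-\nu[A])\leq\sum_i\delta_i\big(\nu[A]-\nu[A\mid Z_i]\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:osss}]
Let $\mathbf i=(i_1,i_2,\dots)$ be an ordering of the coordinates whose initial segments are saturated. For numbers $v_j\in[0,1]$, build a configuration $\Phi_{\mathbf i}(v)$ by giving $i_j$ the $v_j$-quantile of its conditional law given the earlier values. By Proposition \ref{prop:mono}(a), $\Phi_{\mathbf i}$ is increasing. The $0$-quantile is $m$ for a vertex and $0$ for an edge.

Run the algorithm, answering its queries in this way with independent uniform variables $U_j$. It stops after $\zeta$ queries. Complete its order of queries to an ordering $\mathbf i$ as above by a fixed rule. Then $X=\Phi_{\mathbf i}(U)$ has law $\nu$. Let $U'$ be an independent copy of $U$, and for $0\leq j\leq\zeta$ set
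\[
Y^j=\Phi_{\mathbf i}(U'_1,\dots,U'_j,U_{j+1},\dots,U_\zeta,U'_{\zeta+1},\dots).
\]
We have $\one_A(Y^0)=\one_A(X)$, while $Y^\zeta$ has law $\nu$ conditionally on $U$. Let $\underline Y^j$ be defined like $Y^j$, with the $j$th argument replaced by $0$. It lies below both $Y^j$ and $Y^{j-1}$. Hence
\[
2\nu[A](1-\nu[A])=\E|\one_A(Y^0)-\one_A(Y^\zeta)|
\leq\sum_{j\geq1}\E\big[\one_A(Y^j)+\one_A(Y^{j-1})-2\cdot\one_A(\underline Y^j);\ j\leq\zeta\big].
\]

Condition on $U_1,\dots,U_{j-1}$. This determines whether $j\leq\zeta$, and it determines $i_1,\dots,i_j$. For $k>j$, the coordinate $i_k$ and the choice between $U_k$ and $U'_k$ depend only on $U_1,\dots,U_{k-1}$, so every step uses a fresh uniform variable. Thus $Y^j$ and $Y^{j-1}$ have conditional law $\nu$.

Likewise, $\underline Y^j$ is obtained by sampling $i_1,\dots,i_{j-1}$ from $\nu$, giving $i_j$ its minimal value, and sampling the rest from the conditional law. If the first step used $\nu[\,\cdot\mid Z_{i_j}]$ instead, the result would have law $\nu[\,\cdot\mid Z_{i_j}]$. By Proposition \ref{prop:mono}(a), this measure is dominated by $\nu$, and the last step is monotone. So $\underline Y^j$ dominates $\nu[\,\cdot\mid Z_{i_j}]$. Summing over $j$ proves the lemma.
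\end{proof}

\subsection{Exponential decay}

\begin{lemma}\label{lem:diff}
For $n\geq1$ and $\lambda\in[\eps,1]$, we have $-\frac{d}{d\lambda}\log\theta_n\geq c\eps^7n/\Sigma_n$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:diff}]
Let $\nu=\nu^\lambda_{2n+N_0}$ and $A=\{0\conn\partial\Lambda_n\}$. Then $-\theta_n'=\sum_x\Cov(\one_A,a_x)$, and every term is nonnegative.

We first bound the terms of Lemma \ref{lem:osss} by these covariances. Let $e=xy$ be an edge inside $\Lambda_n$ and let $Z=Z_x\cap Z_y$. By Lemma \ref{lem:screen}(c) and positive association, $\nu[Z]\geq\eps^2/25$. The function $a_x+a_y-\one_{Z^c}$ is nondecreasing, so
\begin{equation}\label{eq:inf}
\nu[A]-\nu[A\mid Z]=\frac{\Cov(\one_A,\one_{Z^c})}{\nu[Z]}\leq C\eps^{-2}\Cov(\one_A,a_x+a_y).
\end{equation}
In the same way, $\nu[A]-\nu[A\mid Z_x]\leq C\eps^{-1}\Cov(\one_A,a_x)$.

We claim that the bound \eqref{eq:inf} also holds for $\nu[A]-\nu[A\mid Z_e]$. If $m=0$, then $Z_e=Z$. If $m=\frac12$, set $p=\nu[\omega_e=1\mid Z]$ and $\Delta=\nu[A\mid Z,\omega_e=1]-\nu[A\mid Z_e]\geq0$. Using Proposition \ref{prop:mono}(a) for the inequality,
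\[
\nu[A\mid Z]=\nu[A\mid Z_e]+p\Delta,\qquad\nu[A]\geq\nu[A\mid Z_e]+\nu[\omega_e=1]\Delta.
\]
It thus suffices to show that $\nu[\omega_e=1]-p\geq c$, since then $\Delta\leq C(\nu[A]-\nu[A\mid Z])$.

Given $a$ and the other edges, the odds that $e$ is open lie between $(e^{2J}-1)/2$ and $e^{2J}-1$. On $Z$ they are at most $e^{V(1)}-1$. On $Z'=\{a_x,a_y\geq\frac32\}$ they are at least $(e^{V(3)}-1)/2\geq\frac32(e^{V(1)}-1)$. Also $\nu[\omega_e=1\mid a_x,a_y]\geq p$ always. Hence $\nu[\omega_e=1]-p\geq c\,\nu[Z']$. Finally, conditioning on $a=\frac12$ at all other vertices lowers $\nu[Z']$. It leaves a two-site model with boundary values $\pm\frac12$, in which $Z'$ has probability at least $c$ because $\lambda\leq1$ and $R\geq\frac32$. This proves the claim.

For $1\leq k\leq n$, consider the algorithm which explores the clusters of $\partial\Lambda_k$ in $\omega$ restricted to $\Lambda_n$, querying endpoints before edges. It determines $A$. It queries a coordinate only if one of at most five nearby vertices $y\in\Lambda_n$ is connected to $\partial\Lambda_k$. By \eqref{eq:boxes}, this has probability at most $\theta_j$ for each such $y$, where $j=\lfloor\frac12|k-\|y\||\rfloor$. So the average of $\delta_i$ over $k$ is at most $20\Sigma_n/n$. Averaging Lemma \ref{lem:osss} over $k$ gives
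\[
\theta_n(1-\theta_n)\leq C\eps^{-2}\,\frac{\Sigma_n}{n}\,(-\theta_n').
\]
With probability at least $(\eps/5)^5$ we have $a=m$ at the origin and its neighbours. The four edges at the origin are then closed with probability at least $e^{-4V(1)}$. So $1-\theta_n\geq c\eps^5$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:poly}, $\Sigma_n(\eps)\leq\eps^{-C}n^{1-c}$ for all $n\geq1$. Integrating Lemma \ref{lem:diff} over $[\eps,2\eps]$ gives $\theta_n(2\eps)\leq\exp(-\eps^Cn^c)$. Summing over $n$, we get $\Sigma_n(2\eps)\leq\eps^{-C}$ for all $n$, with a larger $C$. A second integration, over $[2\eps,3\eps]$, gives $\theta_n(3\eps)\leq\exp(-\eps^Cn)$. Now take $\eps$ to be one third of the mass in the theorem and apply \eqref{eq:boxes}.
\end{proof}

\section{Analysis of the slab}\label{sec:walls}

\subsection{Upper bounds in the delocalized phase}

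\begin{proof}[Proof of Theorem \ref{thm:main}, item 1]
Let $\bS=r+\Z$, and set $b=r+m+1$, $L=K^b$ and $q=2^{-b-2}$. By \eqref{eq:tail} there is $R\in\bS$ with $r+1\leq R\leq Cr$ such that $P_{\Lambda_L}[\|h\|_\infty>R-m]\leq q$. Shifting the heights by $-m$ and using \eqref{eq:climb},
\[
\mu^{-m}_{\Lambda_L,R}[h_0>r]\geq P_{\Lambda_L}[h_0\geq b]-P_{\Lambda_L}[\|h\|_\infty>R-m]\geq q.
\]
So Proposition \ref{prop:dom} applies with $\lambda\geq e^{-Cr}$. By Theorem \ref{thm:general},
\begin{equation}\label{eq:arm}
\mu^R_{\Lambda_N,r}[0\conn\partial\Lambda_n]\leq\exp(-e^{-Cr}n)\qquad\text{whenever }N\geq2n+e^{Cr}.
\end{equation}

Height monotonicity and \eqref{eq:ES} give
\[
|\mu^\eta_{\Lambda_N,r}[h_0]|\leq\mu^R_{\Lambda_N,r}[h_0]\leq r\,\mu^R_{\Lambda_N,r}[0\conn\partial].
\]
This proves \eqref{eq:mix} for $N\geq e^{C'r}$, and for smaller $N$ it is trivial after increasing $C$. The maximal and minimal Gibbs measures are ordered and have the same means, so they coincide. This proves uniqueness.

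By \eqref{eq:ES}, $\mu^R_{\Lambda_N,r}[h_0h_y]$ is nonnegative and at most $r^2$ times the probability in \eqref{eq:arm} with $n=\|y\|$. Letting $N\to\infty$ gives \eqref{eq:cov}. For integer $r$ and large $N$, the measure $\mu^0_{\Lambda,r}$ is $\mu^R_{\Lambda_N,r}$ conditioned on $a=0$ outside $\Lambda$, so its two-point function is smaller.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soft}]
With boundary condition $R$ on $\Lambda_N$, the model is dominated by $\nu_N^\lambda$, by Proposition \ref{prop:mono}(b). Apply Theorem \ref{thm:general} and conclude as above.
\end{proof}

\subsection{Correlation length, variance and small ball probability}

Let $\Gamma(x)=\mu_r[\sgn h_0\sgn h_x]$. For $x\neq0$, this is the limit under $\mu^r_{\Lambda_N,r}$ of the probability that $0\conn x$ or $0,x\conn\partial$. By \eqref{eq:ES},
\[
\tfrac14\Gamma(x)\leq\mu_r[h_0h_x]\leq r^2\Gamma(x).
\]
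Positive association gives $\Gamma(x+y)\geq\Gamma(x)\Gamma(y)$ for $x,y,x+y\neq0$. So the limit defining $\xi(r)$ exists, also in the setting of Theorem \ref{thm:soft}. Using the lattice symmetries,
\begin{equation}\label{eq:fekete}
\Gamma(x)^2\leq\Gamma\big((2\|x\|,0)\big)\leq e^{-2\|x\|/\xi(r)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}, items 2 and 3]
Throughout, $r$ is large. The upper bound on $\xi(r)$ is \eqref{eq:cov}.

\emph{Lower bounds in item 2.} Let $n=\lfloor e^{c_0r}\rfloor$ and $N=n^2$, where $c_0$ is small. By \eqref{eq:ES}, conditioning on $a=m$ outside $\Lambda_N$ lowers the mean of $H_n^2$. Hence $\mu_r[H_n^2]$ is at least the minimum of $\mu^\eta_{\Lambda_N,r}[H_n^2]$ over $\eta$ with values $\pm m$.

Let $h$ be the field in $\Lambda_N$ with such a boundary condition and no walls. It can be coupled with $h'\sim P_{\Lambda_N}$ so that $|h-h'|\leq m$ everywhere. To see this, run the heat-bath chains with boundary conditions $-m$, $\eta$ and $m$ under the quantile coupling, started from the constants $-m$, $-m$ and $m$. They stay ordered, and the outer two always differ by exactly $2m$. Any limit point of their joint law gives the coupling.

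By Theorem \ref{thm:lammers} and \eqref{eq:tail}, the field without walls therefore has $\E[H_n^2]\geq c\log n$ and $\E[H_n^4]\leq N^C$, and it leaves $[-r,r]$ with probability at most $N^Ce^{-\gamma_0r}$. If $c_0$ is small, Cauchy--Schwarz shows that this last event contributes at most $1$ to $\E[H_n^2]$. So $\mu_r[H_n^2]\geq cr$. By translation invariance, $\mu_r[h_0^2]\geq\mu_r[H_n^2]\geq cr$. By \eqref{eq:fekete},
\[
cr\leq\frac{r^2}{(8n)^2}\sum_{x,y\in\partial\Lambda_n}e^{-\|x-y\|/\xi(r)}\leq\frac{Cr^2(1+\xi(r))}{n},
\]
which gives $\xi(r)\geq e^{cr}$.

\emph{Upper bound on the variance.} By \eqref{eq:mix} and a monotone coupling, there is $N\leq e^{Cr}$ such that the laws of $h_0$ under any two boundary conditions on $\Lambda_N$ are within $e^{-r}$ in total variation. The system $\mu^m_{\Lambda_N,r}$ is dominated by its version without walls, which is $P_{\Lambda_N}$ shifted by $m$. Hence
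\[
\mu_r[|h_0|\geq k]\leq e^{-r}+P_{\Lambda_N}[|h_0|\geq k-1].
\]
By Lemma \ref{lem:gauss}, $\mu_r[h_0^2]\leq r^2e^{-r}+C\log N\leq Cr$. Taking $\gamma$ small in \eqref{eq:tail}, we also obtain $\mu_r[|h_0|=r]\leq e^{-cr}$.

\emph{Item 3.} By the last estimate, positive association and $\mu^0_{\Lambda,k}\preceq\mu_k$,
\[
P_\Lambda[\|h\|_\infty\leq r]=\prod_{k>r}\mu^0_{\Lambda,k}[\|h\|_\infty<k]\geq\prod_{k>r}(1-e^{-ck})^{|\Lambda|}.
\]
This is the lower bound. For the upper bound, let $L=K^{r+1}$ and place at least $cN^2/L^2$ disjoint translates of $\Lambda_L$ in $\Lambda_N$. Condition on $a\leq r$ at some of their centres. By Proposition \ref{prop:mono}(b) and \eqref{eq:climb}, the next centre still has $a>r$ with probability at least $2^{-r-2}$. So the small ball probability is at most $(1-2^{-r-2})^{cN^2/L^2}$.
\end{proof}

\subsection{Coexistence in the localized phase}

Now let $V$ be localized. We begin with a large deviation bound for free systems.

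\begin{lemma}\label{lem:ld}
Let $P_{D,\tau}$ be a free system and let $S\subset D$. Suppose that every connected subset of $D$ of diameter $j$ contains at most $10(j+1)$ points of $S$. Then the probability that $h\geq1$ on at least half of $S$ is at most $e^{-c|S|}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ld}]
In any free system, if $h_x=k\neq0$, then the $\frac k2$-cluster of $x$ is unattached. Reflecting it shows that $0$ is a most likely value of $h_x$. The variance is bounded by \eqref{eq:domain}, so $h_x=0$ with probability at least some $p_0>0$ depending only on $V$.

Let $X=\sum_{x\in S}(\one\{h_x\geq1\}-\one\{h_x\leq0\})$. Reveal the $0$-clusters of the points of $S$ one at a time. Before each step, the unrevealed part is a free system. Let $\kappa$ be the number of points of $S$ in the next cluster, and let $\Delta$ be their contribution to $X$. By Theorem \ref{thm:lammers} and the hypothesis on $S$, the variable $\kappa$ has uniformly exponential tails given the past. Also $\Delta=-1$ if the height is zero, and otherwise $\Delta=\pm\kappa$ with a fair sign. So the conditional mean of $\Delta$ is at most $-p_0$.

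Choosing first $c$ and then $\gamma$ small, the conditional mean of $e^{\gamma(\Delta+c\kappa)}$ is at most $1$. Therefore $\E[e^{\gamma(X+c|S|)}]\leq1$, and Markov's inequality bounds the probability that $X\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Shift the heights to $\{1-b,\dots,b\}$, where $b=r+\frac12$, so that the symmetry is $h\mapsto1-h$. Consider $(h,T)$ on the torus of side $N$, a large multiple of $6\ell$. Tile the torus by \emph{blocks}, the translates of $\{0,\dots,\ell\}^2$ by $\ell\Z^2$. A block is \emph{low} if more than half of the vertices on each of its four sides have $h\leq0$. It is \emph{high} if the same holds with $h\geq1$, and \emph{mixed} otherwise. A low block and a high block cannot share a side.

By the Markov property, the measure is reflection positive across lines of vertices. For an event $E$ in one block, let $\mathfrak z(E)$ be the probability that its reflected copies occur in all blocks, raised to the power $(\ell/N)^2$. The chessboard estimate \cite{Bis} says that $\mathfrak z$ is subadditive, and that copies of $E$ occur in $k$ given blocks with probability at most $\mathfrak z(E)^k$. We will show that $\mathfrak z(\text{mixed})$ is small.

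\emph{Decomposition.} Call an edge \emph{positive} if it is $0$-open with positive heights. For $1\leq i,j\leq\ell$, let $E_{ij}$ be the event that the block is not low, and that it contains a dual path which enters through the $i$th edge of the left side, leaves through the $j$th edge of the right side, and crosses no positive edge.

If a mixed block has no vertical crossing by positive edges, then some $E_{ij}$ occurs, by planar duality. If it has such a crossing, then it has no horizontal crossing with $h\leq0$. In that case the image of some $E_{ij}$ under $h\mapsto1-h$ and the exchange of the axes occurs. Hence
\[
\mathfrak z(\text{mixed})\leq2\ell^2\max_{i,j}\mathfrak z(E_{ij}).
\]

\emph{Bounding $\mathfrak z(E_{ij})$.} If the copies of $E_{ij}$ occur in all blocks, then in each row of blocks the dual paths join into a loop around the torus. No path of positive edges crosses such a loop.

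Reveal the heights on the lines $x_2\in3\ell\Z$ and the upper $0$-clusters meeting them. Then reveal the heights on the line $x_1=0$. The remaining set $D$ can be viewed as a subset of $\Z^2$, and each of its components lies in a strip of three rows. On our event, $D$ contains every block in the middle row of each strip, apart from those meeting $x_1=0$. Fix in advance $M\geq(N/\ell)^2/7$ pairwise disjoint blocks of this kind. None of them is low. So for one of the $4^M$ ways of choosing a side of each, we have $h\geq1$ on at least half of the union $S$ of the chosen sides. This set satisfies the hypothesis of Lemma \ref{lem:ld}.

We compare the conditional law on $D$ with a free system. By Lemma \ref{lem:basic}(b), edges to the revealed clusters act as boundary edges at level $0$. Changing the other boundary values on $x_1=0$ to zero changes probabilities by a factor of at most $e^{C_rN}$, where $C_r$ depends on $r$. The remaining boundary values are at most zero. The event on $S$ is increasing in $h$, so by height monotonicity we may raise them to zero and remove the ceiling. What is left is a free system conditioned on $h\geq1-b$. By FKG and Chebyshev's inequality, this conditioning has probability at least $(1-C/b^2)^{N^2}$. For large $\ell$, Lemma \ref{lem:ld} therefore gives
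\[
\mathfrak z(E_{ij})\leq e^{C_r\ell^2/N}\,(1-C/b^2)^{-\ell^2}\,(4e^{-c\ell})^{1/7}.
\]

\emph{Conclusion.} Fix a small $\delta>0$. Taking $\ell$ large, then $r$ large, and then $N$ large, we get $\mathfrak z(\text{mixed})\leq\delta$. A subsequential limit of the torus measures is then a Gibbs measure, invariant under $h\mapsto1-h$, in which any $k$ blocks are all mixed with probability at most $\delta^k$.

By the Peierls argument, the blocks which are not mixed almost surely have a unique infinite component. This component is entirely low or entirely high. By symmetry, the tail event that the low blocks percolate has probability $\frac12$. So this Gibbs measure is not extremal, and it cannot be the only one.
\end{proof}

\end{document}
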